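\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The Plaid Model, Outer Billiards, and Dominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{\hfill$\square$\par\medskip}
\newcommand{\topic}[1]{\medskip\noindent{\bf #1:}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Odd{\mathcal{O}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, by hand, of Schwartz's theorem that the plaid
model is quasi-isomorphic to an affine image of the arithmetic graph
of outer billiards on a kite. Both objects come from the loops formed
by one explicit domino tiling and its mirror image.
\end{abstract}

\section{Introduction}

Our aim is to give an elementary proof of the following theorem, which
R.~E.~Schwartz conjectured in [{\bf S1}] and proved in [{\bf S2}].

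\begin{theorem}[Quasi-Isomorphism]
Suppose that $p/q\in(0,1)$ is in lowest terms and $pq$ is even. Then
the plaid model $\Pi$ at $p/q$ is $2$-affine-quasi-isomorphic to the
arithmetic graph $\Gamma$ of the special outer billiards orbits on the
kite $K_{p/q}$.
\end{theorem}

\topic{Quasi-Isomorphisms}
The conclusion asks for an affine transformation $T$ and a bijection
between the polygons of $\Pi$ and those of $T(\Gamma)$, such that
partners have parametrizations which stay within distance $2$ of each
other. Isolated vertices of $\Gamma$ do not count as polygons. We use
the same $T$ as [{\bf S2}], and the bound we get is $1.94$.

\topic{Outer Billiards and the Plaid Model}
Schwartz showed in [{\bf S0}] that outer billiards on any irrational
kite has unbounded orbits. His main tool was the arithmetic graph, a
family of lattice paths recording how orbits return to a pair of rays.
The plaid model [{\bf S1}] is a family of polygons defined by an
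arithmetic rule on intersections of lines, with no reference to
dynamics. The theorem lets one pass between the two. The book
[{\bf S3}] develops this theory at length.

\topic{The Earlier Proof}
The proof in [{\bf S2}] starts from two Master Picture Theorems, which
encode $\Pi$ and $\Gamma$ by partitions of $4$-dimensional spaces into
polytopes. It compares the partitions by a piecewise projective map,
examines $218$ polytopes and $462$ edge crossing problems by computer,
and assembles the local results in a case analysis. We need none of
these steps.

\topic{Main Idea}
We write down a perfect matching $M$ of the grid $\Z^2$, that is, a
domino tiling. Let $M'$ be its mirror image. The dominoes which belong
to just one of $M$ and $M'$ form disjoint loops, and we prove two
things about these loops.
\begin{itemize}
\item Erasing certain columns, in which the loops never turn, gives
the plaid model.
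\item Contracting each domino of $M$ to a point gives the arithmetic
graph.
\end{itemize}
Both operations move points only a little, and the theorem follows.
The first statement is a calculation with the nearest integer
function. The second holds because half a turn around the kite is a
product of two involutions, one of which is the matching and the other
the mirror.

\topic{Sources and Self-Containment}
The definitions of $\Pi$, $\Gamma$ and $T$ are Schwartz's. Following an
orbit from one strip to the next, as in \S\ref{half}, is a method that
goes back to [{\bf VS}], [{\bf Ko}] and [{\bf GS}], and our Half Turn
Lemma is an explicit form of the Pinwheel Lemma of [{\bf S0}]; see also
[{\bf S4}]. The count of two intersection points per segment and the
mirror symmetry between them, which reappear in \S\ref{plaidproof}, are
in [{\bf S1}]. Superimposing two matchings is the standard double dimer
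construction; see e.g.\ [{\bf Ke}]. In a similar spirit, Hooper
[{\bf H}] realizes the arithmetic graphs of some other maps by Truchet
tilings. As far as we know, the domino description of $\Pi$ and
$\Gamma$ is new. Our proof quotes no theorem from these works. In
particular, it shows along the way that $\Pi$ and $\Gamma$ consist of
embedded polygons, as was first proved in [{\bf S1}] and [{\bf S0}]
respectively.

\topic{Paper Overview}
\begin{itemize}
\item In \S2 and \S3 we define the plaid model and the arithmetic
graph.
\item In \S4 we construct the loops, state the two facts above as the
Plaid Loop Theorem and the Graph Loop Theorem, and deduce the main
result.
\item In \S5 and \S6 we prove the two Loop Theorems.
\end{itemize}

\section{The Plaid Model}

\subsection{Notation}

Throughout the paper
\[
A=\frac pq,\qquad \omega=p+q,\qquad \lambda=1+A,\qquad
P=\frac{2p}{\omega},\qquad Q=\frac{2q}{\omega}.
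\]
Thus $\omega$ is odd, $P+Q=2=\lambda Q$, and both $\lambda$ and $Q$ lie
in $(1,2)$. Let $\Odd$ be the set of odd multiples of $1/(2q)$, and let
\[
B=\lambda\big(\Z+\tfrac12\big)\subset\Odd .
\]
The set $\Odd$ is disjoint from $\frac1q\Z=\Z+\lambda\Z$. This is why
no ties occur in the inequalities below that involve a point of $\Odd$.

For $w\in\frac1q\Z$, let $r(w)$ be the integer nearest to $w/\lambda$.
It is unique because $w\notin B$. We have
\begin{equation}\label{rules}
r(-w)=-r(w),\qquad r(w+\lambda)=r(w)+1,
\end{equation}
and for $w_1\le w_2$ the interval $(w_1,w_2)$ contains exactly
$r(w_2)-r(w_1)$ points of $B$.

\subsection{Definition of the Model}

We use the definition in [{\bf S1}, \S2.1] and [{\bf S2}, \S2.3].
The {\it grid lines\/} are the lines $x=\ell$ and $y=\ell$ with
$\ell\in\Z$. The {\it signed capacity\/} of either line is the
representative of $4p\ell$ mod $2\omega$ in $(-\omega,\omega)$. The
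{\it slanting lines\/} are the lines of slope $-P$ or $-Q$ with integer
$y$-intercept $b$. The {\it signed mass\/} of such a line is the
representative of $2pb+\omega$ mod $2\omega$ in $[-\omega,\omega)$.

A point where a slanting line meets a grid line is an
{\it intersection point\/} of that grid line. It is {\it light\/} if
the signed mass lies strictly between $0$ and the signed capacity. A
{\it unit segment\/} is a closed side of a square of the integer grid.
It is {\it on\/} if it contains exactly one light point of its own grid
line. Here the midpoint of a horizontal unit segment counts twice.

It turns out that every square has $0$ or $2$ sides which are on. In
the latter case we join the midpoints of these two sides by a straight
segment. The union of these segments is the {\it plaid model\/} $\Pi$.

\subsection{Light Points and Carries}

For integers $\ell$ and $b$ define
\[
\chi(\ell,b)=r(b)+r(2\ell-b)-r(2\ell).
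\]

\begin{lemma}[Carry]
A slanting line with intercept $b$ meets a grid line with coordinate
$\ell$ in a light point if and only if $\chi(\ell,b)$ is odd.
\end{lemma}

\startproof
Put $\delta(w)=w/\lambda-r(w)\in(-\frac12,\frac12)$. Since
$p/\omega=1-1/\lambda$, the signed capacity divided by $2\omega$ is
$-\delta(2\ell)$, and the signed mass divided by $2\omega$ is congruent
to $\frac12-\delta(b)$ mod $1$. Negating both $\ell$ and $b$ affects
neither side of the claim, so assume $\delta(2\ell)\ge0$. Then the
point is light exactly when $\frac12-\delta(b)>1-\delta(2\ell)$, that
is, when $\delta(2\ell)-\delta(b)>\frac12$. On the other hand
\[
\chi(\ell,b)+\delta(2\ell-b)=\delta(2\ell)-\delta(b)\in(-\tfrac12,1).
\]
So $\chi(\ell,b)=1$ if the point is light, and $\chi(\ell,b)=0$ if not.
\endproof

Note that $\chi(\ell,b)=\chi(\ell,2\ell-b)=\chi(\ell,b+\omega)$. If a
point $(x,h)$ of a horizontal grid line lies on two slanting lines,
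then $Px$ and $Qx$ are integers, so $2x\in\omega\Z$ and the two
intercepts add up to $2h$ mod $\omega$. Hence the two lines agree on
whether the point is light.

\section{The Arithmetic Graph}

\subsection{The Return Map and the Graph}\label{graphdef}

The kite $K_A$ has vertices
\[
{\sf N}=(0,1),\qquad {\sf E}=(A,0),\qquad {\sf S}=(0,-1),\qquad
{\sf W}=(-1,0).
\]
The outer billiards map reflects a point $\zeta\notin K_A$ in the
vertex $V$ for which $K_A$ lies to the right of the ray from $\zeta$
through $V$. Let $\psi$ be the square of this map. The reflection
$\rho$ in the horizontal axis conjugates $\psi$ to $\psi^{-1}$. The
{\it special orbits\/} are those at odd integer heights.

Let $\Xi=\R_+\times\{-1,1\}$. On each of $\Xi$ and $-\Xi$, let $\Psi$
be the first return map of $\psi$ to that set. We apply $\Psi$ only at
points with first coordinate in $2\Odd$, and \S\ref{half} shows that it
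is defined there. Put
\[
F(m,n)=\Big(2Am+2n+\frac1q,\ (-1)^{m+n}\Big).
\]
The {\it arithmetic graph\/} $\Gamma$ has vertex set $\Z^2$. Distinct
points $(m,n)$ and $(m',n')$ are joined by a straight edge when, in one
order or the other,
\begin{equation}\label{edge}
\Psi F(m,n)=F(m',n'),\qquad |m-m'|\le1 .
\end{equation}
The fibers of $F$ are cosets of $\Z(2q,-2p)$, and $2q\ge4$. So, given
$(m,n)$, at most one point $(m',n')$ satisfies (\ref{edge}).

\topic{Remark}
The inequality in (\ref{edge}) selects the short edge, as in
[{\bf S0}], where the graph is defined on the half plane $F^{-1}(\Xi)$.
In [{\bf S2}, \S3.2] it is extended to the whole plane in two
equivalent ways. We have taken the dynamical one; see also the remark
at the end of \S\ref{embed}.

\subsection{The Canonical Affine Transformation}\label{canon}

Let $\tau\in(0,\omega)$ solve $2p\tau\equiv1$ mod $\omega$. To
$(m,n)\in\Z^2$ we attach the numbers
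\[
x=Am+n+\frac1{2q},\qquad \beta=\lambda m+\tau+\frac1{2q},
\]
and we set
\begin{equation}\label{T}
T(m,n)=(x,\ \beta-Px).
\end{equation}
This is the affine map of [{\bf S2}, \S3.3], with the constant term
read off from the formula for $T^{-1}$ there.

Since $2q\tau+1$ is an odd multiple of $\omega$, we have $\beta\in B$.
Also
\begin{equation}\label{diff}
x-\beta=n-m-\tau .
\end{equation}
Hence $(m,n)\mapsto(x,\beta)$ is a bijection from $\Z^2$ to the set of
pairs with $\beta\in B$ and $x-\beta\in\Z$.

\section{The Proof in Broad Strokes}

\subsection{The Dominoes}\label{dominoes}

We take another copy of $\Z^2$ and call its points $(k,j)$
{\it cells\/}. A {\it domino\/} is a pair of adjacent cells, which we
also view as an edge of the grid. Let
$I_k=[\lambda k,\lambda k+\lambda)$. The {\it label\/} $z$ and the
{\it level\/} $\beta$ of the cell $(k,j)$ are determined by
\begin{equation}\label{label}
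z=k-j+\beta,\qquad z\in I_k,\qquad \beta\in B .
\end{equation}
Labels lie in $\Odd$. Each pair $(z,\beta)$ with $\beta\in B$ and
$z-\beta\in\Z$ belongs to exactly one cell, namely
$k=\lfloor z/\lambda\rfloor$ and $j=k+\beta-z$.

The cell with data $(z+1,\beta)$ lies directly below the cell with data
$(z,\beta)$ if $z+1\in I_k$, and directly to its right otherwise. So
the cells of one level form a staircase. The level of $(k,j)$ is the
point of $B$ in $[Ak+j,Ak+j+\lambda)$. Therefore
\begin{equation}\label{step}
\text{a step right or up raises the level by $0$ or $\lambda$.}
\end{equation}

Consider the involution
\[
\sigma(z)=z+(-1)^{\lfloor z\rfloor}
\]
of $\Odd$. We define the perfect matching $M$ by pairing the cell with
data $(z,\beta)$ and the cell with data $(\sigma(z),\beta)$. Thus each
domino of $M$ has labels
\begin{equation}\label{dom}
2\ell+t\quad\text{and}\quad 2\ell+1+t,\qquad \ell\in\Z,\quad 0<t<1 .
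\end{equation}

The rotation $(k,j)\mapsto(-1-k,-1-j)$ negates labels and levels, and
$\sigma$ is an odd function. So the rotation preserves $M$. It follows
that the two reflections
\[
R(k,j)=(-1-k,j),\qquad R'(k,j)=(k,-1-j)
\]
carry $M$ to the same matching, which we call $M'$. The symmetric
difference $M\triangle M'$ is a disjoint union of simple paths whose
edges alternate between $M$ and $M'$. We call them {\it loops\/}. We
will see in a moment that they close up. A cell on no loop lies in a
domino of $M\cap M'$.

\subsection{From Loops to the Plaid Model}\label{straight}

For $\ell\in\Z$ let $k_\ell=\lfloor Q(\ell+\frac12)\rfloor$, so that
$2\ell+1\in I_{k_\ell}$. We call the columns $k=k_\ell$ {\it active\/}.
Since $1<Q<2$, we have $k_\ell-k_{\ell-1}\in\{1,2\}$.

If the domino (\ref{dom}) is vertical, its two labels lie in the same
$I_k$. This interval then contains $2\ell+1$, so $k=k_\ell$. Thus the
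vertical dominoes of $M$ lie in active columns. Applying $R'$, we see
that the same holds for $M'$. Hence {\it loops pass straight across the
inactive columns\/}. Define
\[
\phi(k,j)=
\begin{cases}
(\ell+\frac12,\ j+\frac12)&\text{if } k=k_\ell,\\
(\ell,\ j+\frac12)&\text{if } k_{\ell-1}<k<k_\ell,
\end{cases}
\]
and extend $\phi$ affinely over the edges of the grid. This map is
injective. It carries the loops to disjoint simple paths, each of which
runs from center to center of adjacent unit squares.

\begin{theorem}[Plaid Loop]
A unit segment is on if and only if the $\phi$-image of a loop crosses
it.
\end{theorem}

It follows that every square has $0$ or $2$ sides which are on. Grid
lines with coordinate in $\omega\Z$ have capacity $0$, so the image of
a loop cannot cross them. Hence every loop is closed.

The polygons of $\Pi$ therefore correspond bijectively to the loops.
To pass from the image of a loop to its plaid polygon, we cut the
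corners. In each square where the path turns, we slide the center of
the square to the midpoint of the plaid segment, keep the two ends
fixed, and interpolate affinely. This is a homeomorphism which moves
points by at most $\sqrt2/4$.

\subsection{From Loops to the Arithmetic Graph}

To a domino of $M$ with labels (\ref{dom}) and level $\beta$, we attach
the pair $(x,\beta)$ with $x=\ell+t$. Each pair with $\beta\in B$ and
$x-\beta\in\Z$ arises from exactly one domino. By \S\ref{canon}, this
gives a bijection $v\mapsto D(v)$ from the vertices of $\Gamma$ to the
dominoes of $M$.

\begin{theorem}[Graph Loop]
Distinct vertices $v$ and $v'$ are joined in $\Gamma$ if and only if
some domino of $M'$ has one cell in $D(v)$ and the other in $D(v')$.
\end{theorem}

So the isolated vertices of $\Gamma$ correspond to $M\cap M'$, and the
other components correspond bijectively to the loops. If a loop runs
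through $D(v_1),\dots,D(v_d)$ in this order, then its component is the
closed path with vertices $v_1,\dots,v_d$. We check in \S\ref{embed}
that these paths are disjoint embedded polygons.

\topic{Example}
Let $p/q=1/2$. Here are the labels, multiplied by $4$, of a block of
cells.
\[
\begin{array}{c|cccc}
j=2&1&11&15&19\\
j=1&5&9&13&23\\
j=0&3&7&17&21\\ \hline
k&0&1&2&3
\end{array}
\]
The dominoes of $M$ are $\{1,5\}$, $\{3,7\}$, $\{9,13\}$, $\{11,15\}$,
$\{17,21\}$ and $\{19,23\}$. Turning the block upside down gives $M'$.
The only common domino is $\{9,13\}$, and the ten outer cells form a
loop. Erasing the inactive column $k=1$ and cutting corners gives the
plaid octagon in $[0,3]^2$. Contracting the five dominoes of $M$ on the
loop gives a pentagon of $\Gamma$.

\subsection{Proof of the Quasi-Isomorphism Theorem}

The loops give a bijection between the polygons of $\Pi$ and those of
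$T(\Gamma)$. It remains to estimate distances.

\begin{lemma}\label{near}
If $c$ is a cell of $D(v)$, then $\|\phi(c)-T(v)\|<\sqrt{10}/2$.
\end{lemma}

\startproof
Let $D(v)$ have labels (\ref{dom}), so that $T(v)=(x,y)$ with
$x=\ell+t$. Let $c=(k,j)$ have label $z$. By (\ref{T}), (\ref{label})
and the identity $1-1/\lambda=P/2$,
\[
y-\Big(j+\frac12\Big)=z-k-\frac12-Px=
\Big(\frac z\lambda-k-\frac12\Big)+\frac P2\,(z-2x).
\]
The first term on the right lies in $(-\frac12,\frac12)$. The number
$z-2x$ equals $-t$ for one cell of $D(v)$ and $1-t$ for the other. So
the second term also lies in $(-\frac12,\frac12)$, and it has opposite
signs for the two cells.

If $D(v)$ is vertical then $k=k_\ell$. The coordinates of
$\phi(c)-T(v)$ are then less than $\frac12$ and $1$ in absolute value.

If $D(v)$ is horizontal then both cells have the same $j$, and the
opposite signs give $|y-j-\frac12|<\frac12$. Since $z$ is within $1$ of
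$2\ell+1\in I_{k_\ell}$, we have $|k-k_\ell|\le1$, so the first
coordinate of $\phi(c)$ is within $1$ of $\ell+\frac12$. The
coordinates of $\phi(c)-T(v)$ are then less than $\frac32$ and
$\frac12$ in absolute value.
\endproof

Let $c_1,\dots,c_{2d}$ be the cells of a loop in cyclic order, with
$\{c_{2i-1},c_{2i}\}=D(v_i)$. Define $f,g:\R/2d\Z\to\R^2$ by
\[
f(i)=\phi(c_i),\qquad g(2i-1)=g(2i)=T(v_i),
\]
and by affine interpolation between consecutive integers. By Lemma
\ref{near} and convexity, $\|f-g\|<\sqrt{10}/2$ everywhere. Cutting
corners turns $f$ into a parametrization of the plaid polygon, whose
distance from $g$ is less than
\[
\frac{\sqrt{10}}2+\frac{\sqrt2}4<1.935 .
\]
The map $g$ runs once around the corresponding polygon of $T(\Gamma)$,
pausing at each vertex, so it is a uniform limit of one-to-one
parametrizations. A close enough one stays within $1.94$ of the plaid
parametrization. This proves the Quasi-Isomorphism Theorem, given the
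results of the next two sections.

\section{Proof of the Plaid Loop Theorem}\label{plaidproof}

We use the following count. Let $(k,j)$ be a cell and put $a=k-j$.
Suppose that $w_1\le w_2$ lie in $\frac1q\Z$ and
$(w_1,w_2)\subset I_k$. By (\ref{label}),
\begin{equation}\label{count}
r(w_2-a)-r(w_1-a)=
\begin{cases}
1&\text{if the label of $(k,j)$ lies in $(w_1,w_2)$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Vertical Segments}

Let $U=\{\ell\}\times[j,j+1]$, and let $u=r(2\ell)$ be the integer
nearest to $Q\ell$. Since $|u-Q\ell|<\frac12<\frac Q2$, we have
$k_{\ell-1}<u\le k_\ell$. Let $e_j$ be the edge from $(u-1,j)$ to
$(u,j)$. Loops pass straight across inactive columns, so $U$ is crossed
if and only if $e_j\in M\triangle M'$.

Put $b_j=j+1+\lfloor P\ell\rfloor$. We claim that
\begin{equation}\label{vert}
e_j\in M\quad\Longleftrightarrow\quad\chi(\ell,b_j)\text{ is odd}.
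\end{equation}
Indeed, $e_j\in M$ exactly when the label of $(u-1,j)$ lies in
$(\lambda u-1,\lambda u)$ and has even integer part. We have
$|\lambda u-2\ell|<1$, and we apply (\ref{count}) and (\ref{rules})
with $a=u-1-j$.

\begin{itemize}
\item If $u\ge Q\ell$, the label must lie in $(2\ell,\lambda u)$. Here
$\lfloor P\ell\rfloor=2\ell-u$, so $b_j=2\ell-a$. The count is
\[
r(\lambda u-a)-r(2\ell-a)=u-r(a)-r(b_j)=-\chi(\ell,b_j).
\]
\item If $u<Q\ell$, the label must lie in $(\lambda u-1,2\ell-1)$. Here
$\lfloor P\ell\rfloor=2\ell-u-1$, so $b_j=2\ell-1-a$. The count is
\[
r(2\ell-1-a)-r(\lambda u-1-a)=r(b_j)-u+r(a+1)=\chi(\ell,b_j).
\]
\end{itemize}
This proves (\ref{vert}). Applying $R'$, we see that $e_j\in M'$ if and
only if $\chi(\ell,b_{-1-j})$ is odd.

If $\omega$ divides $\ell$, the line $x=\ell$ has no light points. By
the Carry Lemma, $U$ is then neither on nor crossed. Otherwise $P\ell$
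and $Q\ell$ are not integers, nor is their difference, so $U$ has two
intersection points. One lies on the line of slope $-P$ with intercept
$b_j$. The other lies on the line of slope $-Q$ with intercept
\[
j+1+\lfloor Q\ell\rfloor=2\ell-b_{-1-j}.
\]
By the Carry Lemma and the symmetry $\chi(\ell,b)=\chi(\ell,2\ell-b)$,
the first point is light exactly when $e_j\in M$, and the second is
light exactly when $e_j\in M'$. So $U$ is on if and only if it is
crossed.

\subsection{Horizontal Segments}

Let $U=[\ell,\ell+1]\times\{h\}$ and $k=k_\ell$. Now let $e_h$ denote
the edge from $(k,h)$ to $(k,h-1)$. Then $U$ is crossed if and only if
$e_h\in M\triangle M'$.

A slanting line with intercept $h+i$ meets $U$ when
$i\in[Q\ell,Q\ell+Q]$ for slope $-Q$, and when $i\in[P\ell,P\ell+P]$
for slope $-P$. Since $k\le Q(\ell+\frac12)<k+1$ and $P=2-Q$, there are
four candidates:
\[
\begin{array}{ccl}
\text{slope}&i&\text{meets $U$ if and only if}\\ \hline
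-Q&k&k\ge Q\ell\\
-P&2\ell-k&k\le Q\ell\\ \hline
-Q&k+1&k+1\le Q(\ell+1)\\
-P&2\ell+1-k&k+1\ge Q(\ell+1)
\end{array}
\]
The first two rows give one intersection point, in the closed left half
of $U$. (If $k=Q\ell$, both lines pass through the left endpoint.)
Likewise the last two rows give one, in the closed right half. These
two points can coincide only at the midpoint, which counts twice.

Let $i_1$ and $i_2$ be the values of $i$ for the two points, using
slope $-Q$ when there is a choice. By the Carry Lemma, $U$ is on if and
only if $\chi(h,h+i_1)+\chi(h,h+i_2)$ is odd. This sum has the parity
of
\begin{equation}\label{four}
r(h+i_1)+r(h-i_1)+r(h+i_2)+r(h-i_2).
\end{equation}

Next, $e_h\in M$ exactly when the label $z$ of $(k,h)$ has even integer
part and $z+1\in I_k$. The only odd integer in $I_k$ is $2\ell+1$, so
this says that $z\in(w_1,w_2)$, where
\[
w_1=\max(\lambda k,\ 2\ell),\qquad
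w_2=\min(\lambda(k+1)-1,\ 2\ell+1).
\]
We have $w_1\le w_2$ because $2\ell+1\in I_k$. With $a=k-h$, Equation
(\ref{rules}) gives
\begin{align*}
r(w_1-a)&=
\begin{cases}
k+r(h-i_1)&\text{if } k\ge Q\ell,\\
r(h+i_1)&\text{otherwise,}
\end{cases}\\
r(w_2-a)&=
\begin{cases}
k+1+r(h-i_2)&\text{if } k+1\le Q(\ell+1),\\
r(h+i_2)&\text{otherwise.}
\end{cases}
\end{align*}
By (\ref{count}), the indicator of $e_h\in M$ is therefore
\[
C+r(h\pm i_2)-r(h\pm i_1),
\]
where the integer $C$ and the two signs do not depend on $h$. Applying
$R'$, we get the indicator of $e_h\in M'$ on replacing $h$ by $-h$.
Since $r$ is an odd function, the sum of the two indicators has the
parity of (\ref{four}). So $U$ is on if and only if it is crossed. This
completes the proof of the Plaid Loop Theorem.

\section{Proof of the Graph Loop Theorem}

\subsection{Half a Turn around the Kite}\label{half}

Write $[x,s]$ for the point $(2x,2s-1)$, where $x\in\Odd$ and $s\in\Z$.
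The reflections in ${\sf N},{\sf E},{\sf S},{\sf W}$ send $[x,s]$
respectively to
\[
[-x,2-s],\qquad[A-x,1-s],\qquad[-x,-s],\qquad[-1-x,1-s],
\]
and $\rho[x,s]=[x,1-s]$. Extending the sides of the kite shows which
vertex the outer billiards map uses.
\begin{itemize}
\item For $s\ge1$ it uses ${\sf N}$, ${\sf E}$ or ${\sf S}$ according
as $x$ lies to the left of, in, or to the right of the interval
$(A(1-s),As)$.
\item For $s\le0$ it uses ${\sf N}$, ${\sf W}$ or ${\sf S}$ according
as $x$ lies to the left of, in, or to the right of the interval
$(s-1,-s)$.
\end{itemize}
The endpoints are not in $\Odd$, so the orbits of our points are always
defined.

Let $L$ be the set of points $[x,s]$ with $s\in\{0,1\}$. Let
$L_+\subset\Xi$ and $L_-\subset-\Xi$ be its parts with $x>0$ and $x<0$.
Applying the rules above twice gives the following table for $\psi$. It
covers the points with $s\ge0$ which are not in $L_-$.
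\[
\begin{array}{clcl}
\text{move}&\text{region}&\text{vertices}&\psi[x,s]\\ \hline
\text{(a)}&x>s+1&{\sf S},{\sf N}&{[x,s+2]}\\
\text{(b)}&As<x<s+1&{\sf S},{\sf W}&{[x-1,s+1]}\\
\text{(c)}&A(1-s)<x<As,\quad x+s>\lambda&{\sf E},{\sf W}&{[x-\lambda,s]}\\
\text{(c$'$)}&A(1-s)<x<As,\quad x+s<\lambda&{\sf E},{\sf S}&{[x-A,s-1]}\\
\text{(d)}&s\ge2,\quad x<A(1-s),\quad x+s>2&{\sf N},{\sf W}&{[x-1,s-1]}\\
\text{(e)}&s\ge2,\quad x<A(1-s),\quad x+s<2&{\sf N},{\sf S}&{[x,s-2]}
\end{array}
\]
No move ends in $L_+$. Indeed, (a), (c) and (d) end with $s\ge2$, the
moves (c$'$) and (e) end with $x<0$, and (b) ends in $L$ only if it
starts with $s=0$ and $x<1$.

Define the {\it label\/} of the point $[x,s]$ to be $x+s'$, where $s'$
is the integer with $s'\equiv s$ mod $2$ and $|x-s'|<1$. If $x=\ell+t$
with $\ell\in\Z$ and $0<t<1$, the two points of $L$ over $x$ have the
labels (\ref{dom}). So labels identify $L$ with $\Odd$ and $L_+$ with
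the positive part of $\Odd$, and $\rho$ acts on labels as $\sigma$.

For $z\in\Odd\cap I_k$, let $\kappa(z)$ be the point of $I_{-1-k}$
congruent to $z-2k-1$ mod $\lambda$. The map $\kappa$ is a
sign-reversing involution of $\Odd$. By (\ref{label}), the reflection
$R$ acts on the labels of cells as $\kappa$.

\begin{lemma}[Half Turn]
The first return map of $\psi$ to $L$ acts on labels as $\sigma\kappa$.
\end{lemma}

\startproof
Start at the point of $L_+$ with label $z\in I_k$, so that $k\ge0$. We
write $[x,s]$ for the current point of the orbit. In each stage the
move in question may be made zero times.

\topic{Stage 1}
At the start $x-s>-1$, and move (a) lowers $x-s$ by $2$. It is repeated
until $|x-s|<1$. At that moment $x+s=z$.

\topic{Stage 2}
Now $x-As\ge x-s>-\lambda$. Move (b) preserves the conditions $x+s=z$
and $x<s+1$, and lowers $x-As=z-\lambda s$ by $\lambda$. It is repeated
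until $-\lambda<z-\lambda s<0$. At that moment $s=k+1$ and $x=z-k-1$.

\topic{Stage 3}
Now $x<As$. Put $\xi=x+Ak$, so that $\xi>x-As>-\lambda$. As long as
$\xi>0$, the next move is (c) or (c$'$). Move (c) lowers $\xi$ by
$\lambda$ and preserves the conditions
\[
s=k+1,\qquad x<As,\qquad x+s>0,\qquad x-k\equiv z-2k-1 \bmod\lambda .
\]
Since $x-k=\xi-\lambda k$, the last condition shows that
$\kappa(z)=x-k$ if $-\lambda<\xi<0$, and $\kappa(z)=x-k-\lambda$ if
$0<\xi<\lambda$. This stage can end in two ways.

\begin{itemize}
\item We reach $-\lambda<\xi<0$ without using (c$'$). Then
$x<A(1-s)\le0$ and $x+1-s=\kappa(z)$. Move (d) preserves these
conditions and lowers $x+s$ by $2$. It is repeated until $0<x+s<2$. Now
$|x-(1-s)|<1$, so the mirror point $[x,1-s]$ has label
$x+1-s=\kappa(z)$.

\item Move (c$'$) is made from a point $[x,s]$ with $0<x+s<\lambda$.
Then $0<\xi\le x+k<A$, so $\kappa(z)=x-A-s$. The move leads to
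$[x-A,s-1]$, a point whose two coordinates have negative sum. Its
mirror point is $[x-A,2-s]$. Since $|x-A+s|<1$, the mirror point has
label $x-A-s=\kappa(z)$.
\end{itemize}

\topic{Stage 4}
In either case we have reached a point of label $\sigma\kappa(z)$ with
\[
s\ge0,\qquad x<0,\qquad x<A(1-s),\qquad x+s<2 .
\]
While $s\ge2$, move (e) applies, and it preserves these conditions and
the label. So we arrive at the point of $L_-$ with label
$\sigma\kappa(z)$. No move starts in $L_-$ or ends in $L_+$, so this is
the first return to $L$.

Finally, let $z<0$. Then $\kappa(z)>0$, so the first return of
$\kappa(z)$ is $\sigma(z)$. The reflection $\rho$ reverses this orbit
segment, and turns it into a first return from $z$ to
$\sigma\kappa(z)$.
\endproof

Since $\sigma\kappa$ reverses signs, the map $\Psi$ acts on labels as
$\sigma\kappa\sigma\kappa$.

\subsection{Lifting to the Dominoes}

Regard $M$ and $M'=RMR$ as involutions of the set of cells. The maps
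$M$ and $R$ act on labels as $\sigma$ and $\kappa$. Hence $MM'=MRMR$
acts on the labels of cells just as $\Psi$ acts on the labels of points
of $L$.

Call the cell $(k,j)$ {\it black\/} if $k-j\equiv\tau+1$ mod $2$. Every
domino has one black cell. Let $c(v)$ be the black cell of $D(v)$. We
claim that $c(v)$ and $F(v)$ have the same label. Let $v=(m,n)$, with
$x$ and $\beta$ as in \S\ref{canon}. The label of $F(v)$ is $x+s$,
where $|x-s|<1$ and $s\equiv m+n+1$ mod $2$. This is the label of one
cell $(k,j)$ of $D(v)$. By (\ref{label}) and (\ref{diff}),
\[
k-j=x+s-\beta=n-m-\tau+s\equiv\tau+1 \bmod 2,
\]
which proves the claim.

Given $v$, let $v'=(m',n')$ be the vertex such that $D(v')$ contains
the cell $M'c(v)$. This cell is not black, so $MM'c(v)=c(v')$.
Comparing labels gives $\Psi F(v)=F(v')$. By (\ref{step}), the levels
of $c(v)$ and $M'c(v)$ differ by at most $\lambda$, so $|m-m'|\le1$.
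Thus $v'$ is the unique solution of (\ref{edge}). Every domino of $M'$
has the form $\{c(v),M'c(v)\}$ for some $v$, so this proves the Graph
Loop Theorem.

\subsection{Embeddedness}\label{embed}

The last lemma is contained in the Embedding Theorem of [{\bf S0}]. We
include a proof because the dominoes make it short.

\begin{lemma}
The components of $\Gamma$ which come from loops are disjoint embedded
polygons.
\end{lemma}

\startproof
First we show that each has at least $3$ vertices. Otherwise its loop
is a $2\times2$ block of cells. Then $M$ or $M'$ has two vertical
dominoes side by side, and by reflection $M$ does. Let their top cells
be $(k,j)$ and $(k+1,j)$, and let $z$ be the label of the first. Since
$z+1\in I_k$, the second has label $z+1+\lambda$. But
$z+2+\lambda>\lambda(k+2)$ is not in $I_{k+1}$, a contradiction.

Next, the vertices $(m,n)$ with a fixed $m$ correspond to the dominoes
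of $M$ along one staircase, and $n$ increases with $k-j$. So a domino
of $M'-M$ within a staircase gives an edge from some $(m,n)$ to
$(m,n+1)$. By (\ref{step}), any other domino of $M'$ leads from one
staircase to the next, by a step right or up. These steps change $k-j$
by $+1$ and $-1$ respectively.

If two edges cross, their dominoes therefore join the same two
staircases and meet them in opposite orders. They must start at
consecutive cells of the lower staircase, the first going right and the
second going up. But the second of two consecutive cells lies to the
right of the first or below it. So one of the two dominoes joins these
two cells and never leaves the lower staircase, a contradiction.
\endproof

\topic{Remark}
Translating cells by $(0,\omega)$ preserves labels. Translating them by
$(2q\omega,-2p\omega)$ preserves levels and adds $2\omega^2$ to labels.
So both translations preserve $M$, and hence also $M'$. The second one
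shows that $\Gamma$ is invariant under translation by $(0,\omega^2)$.
The extension of the half plane graph by the classifying map of
[{\bf S2}] is also invariant under a nonzero vertical translation,
since that map is a rational affine map to a rational torus. Two such
extensions must coincide, so our $\Gamma$ is the graph of [{\bf S2}]
under either of its definitions.

\section{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

[{\bf GS}] E. Gutkin and N. Simanyi, {\it Dual polygonal billiards and
necklace dynamics\/}, Comm. Math. Phys. {\bf 143} (1992), 431--449.

[{\bf H}] W. P. Hooper, {\it Renormalization of polygon exchange maps
arising from corner percolation\/}, Invent. Math. {\bf 191} (2013),
255--320.

[{\bf Ke}] R. Kenyon, {\it Conformal invariance of loops in the
double-dimer model\/}, Comm. Math. Phys. {\bf 326} (2014), 477--497.

[{\bf Ko}] R. Ko{\l}odziej, {\it The antibilliard outside a polygon\/},
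Bull. Polish Acad. Sci. Math. {\bf 37} (1989), 163--168.

[{\bf S0}] R. E. Schwartz, {\it Outer Billiards on Kites\/}, Annals of
Mathematics Studies {\bf 171}, Princeton University Press (2009).

[{\bf S1}] R. E. Schwartz, {\it Introducing the plaid model\/},
arXiv:1506.01202 (2015).

[{\bf S2}] R. E. Schwartz, {\it The plaid model and outer billiards on
kites\/}, arXiv:1511.09091 (2015).

[{\bf S3}] R. E. Schwartz, {\it The Plaid Model\/}, Annals of
Mathematics Studies {\bf 198}, Princeton University Press (2019).

[{\bf S4}] R. E. Schwartz, {\it Outer billiards and the pinwheel
map\/}, arXiv:1004.3025 (2010).

[{\bf VS}] F. Vivaldi and A. Shaidenko, {\it Global stability of a
class of discontinuous dual billiards\/}, Comm. Math. Phys. {\bf 110}
(1987), 625--640.

\endgroup

\end{document}
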